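# Convexity of the Choquet extension by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that the Choquet extension of a bounded submodular setfunction on a set-algebra is subadditive, with no monotonicity assumption, and is additive on comonotonic pairs. We give a short proof that does not pass through the finite case. Replace two functions by their maximum and minimum, and slide these towards each other. This preserves their sum, halves their distance, and does not increase the sum of their Choquet integrals. Iterating proves both assertions. We also give short derivations of Lovász's lopsided Fubini theorem and his intersection theorems.

## 1. Introduction

### Definitions and statement

Let $\mathcal B$ be an algebra of subsets of a nonempty set $J$. A setfunction $\varphi:\mathcal B\to\mathbb R$ is *submodular* if
$$\varphi(A\cup B)+\varphi(A\cap B)\le\varphi(A)+\varphi(B)\qquad(A,B\in\mathcal B).$$

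As in [11], let $\mathsf{Bd}$ consist of the bounded functions $f:J\to\mathbb R$ such that for all $s<t$ there is $A\in\mathcal B$ with $\{f\ge t\}\subseteq A\subseteq\{f\ge s\}$. This is the usual space of uniform limits of $\mathcal B$-stepfunctions [3, §4.7]. It is a linear space, closed under pointwise maximum $\vee$ and minimum $\wedge$, and we give it the supremum norm. If $\mathcal B$ is a $\sigma$-algebra, it is the space of bounded measurable functions.

Suppose that $\varphi=\mu-\nu$, where $\mu$ and $\nu$ are increasing setfunctions vanishing at $\emptyset$. The *Choquet extension* of $\varphi$ is
$$\widehat\varphi(f)=c\,\varphi(J)+\int_c^\infty\varphi\{f\ge t\}\,dt\qquad(f\in\mathsf{Bd},\ c\le\inf f).\tag{1}$$
The integrand is a difference of monotone functions and vanishes for large $t$. The value does not depend on $c$.

If $\mathcal B$ is only an algebra, a level set $S$ need not belong to $\mathcal B$. As in [11, 12], one then puts $\mu(S)=\inf\{\mu(A):S\subseteq A\in\mathcal B\}$, does the same for $\nu$, and puts $\varphi(S)=\mu(S)-\nu(S)$. This is the limit of $\varphi(A)$ along the downward directed family of these sets $A$, so it does not depend on the decomposition.

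Two functions $f,g$ are *comonotonic* if $(f(x)-f(y))(g(x)-g(y))\ge0$ for all $x,y\in J$.

**Theorem 1** (Lovász [11, §3.3 and Theorem 4.8]). *Let $\varphi$ be a bounded submodular setfunction on a set-algebra $(J,\mathcal B)$, with $\varphi(\emptyset)=0$. Then $\varphi$ is a difference of increasing setfunctions, so $\widehat\varphi$ is defined, and*
$$\widehat\varphi(f+g)\le\widehat\varphi(f)+\widehat\varphi(g)\qquad(f,g\in\mathsf{Bd}).$$
*Equality holds if $f$ and $g$ are comonotonic.*

Since $\widehat\varphi$ is positively homogeneous, the inequality says that $\widehat\varphi$ is convex. This is the central result of [11]: its separation, intersection and Fubini theorems all rest on it. It is also the subject of the later note [12], and it is used in the theory of measurable matroids [2].

### Previous proofs

The increasing case goes back to Choquet [6], and the finite case is in [10]. Non-monotone setfunctions are also treated, in the language of convex games, by Marinacci and Montrucchio [13]. The proofs I know are of three kinds.

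1. **Greedy.** Approximate $f$ and $g$ by stepfunctions and order the atoms by the value of $f+g$. Construct Edmonds' greedy measure [8] for this order. Prove that it is dominated by $\varphi$ and that it integrates $f+g$ to $\widehat\varphi(f+g)$. See [10] and [7, Chapter 6].

2. **Uncrossing or induction.** Approximate and rescale to get integer-valued functions. Then either uncross a multiset of sets and prove termination [11, 12], or use induction. Alfonsi [1] gives an inductive proof for increasing $\varphi$, based on a parity lemma, and refers to earlier direct proofs of Le Cam and Buja and of Kindler. The recent extension to set-pair functions [18] also uses uncrossing.

3. **Submodular functionals.** Observe that $\widehat\varphi$ is submodular with respect to $\vee$ and $\wedge$, and apply a general theorem deducing convexity. This was Choquet's idea. Such theorems are proved by König [9], Marinacci and Montrucchio [14], and Chateauneuf and Cornet [5]. The recent version of Wang and Yu [17, Theorem 1] reduces to finite dimensions and then invokes [14].

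### What is new

The contribution is the proof in Section 2. Like the earlier proofs, it uses the existence and continuity of $\widehat\varphi$. It replaces both the discretization and the discrete theorem by the substitution
$$(f,g)\longmapsto\bigl((f\vee g)-c,\ (f\wedge g)+c\bigr),\qquad c=\tfrac14\|f-g\|.$$
It needs no ordering of atoms, auxiliary measure or termination argument. The same substitution proves the equality case, so comonotonic approximations are not needed either. The two lemmas on bounded variation in [11] are bypassed by starting from a short computation that appears there after them.

The ingredients have precedents. Inequality (4) below is classical. Shifted maxima and minima occur in Murota's translation submodularity [15]. Compositions of elementary contractions are used for nonlinear Dirichlet forms [4, 16], where convexity is a hypothesis. I have not seen this iteration used to prove convexity.

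Sections 3 and 4 give applications and are not needed for Theorem 1.

## 2. Proof of Theorem 1

**Step 1: existence and continuity.** For $X\in\mathcal B$ put
$$\mu(X)=\sup\{\varphi(U):U\in\mathcal B,\ U\subseteq X\},\qquad \nu(X)=\mu(X)-\varphi(X).$$
Both are finite and vanish at $\emptyset$, and $\mu$ is increasing. If $U\subseteq X\subseteq Y$ are in $\mathcal B$, submodularity for $X$ and $U\cup(Y\setminus X)$ gives
$$\varphi(U)-\varphi(X)\le\varphi\bigl(U\cup(Y\setminus X)\bigr)-\varphi(Y)\le\nu(Y).$$
Taking the supremum over $U$ gives $\nu(X)\le\nu(Y)$. So $\nu$ is increasing too, and $\widehat\varphi=\widehat\mu-\widehat\nu$ is defined. (This computation is from [11, §3.3].)

Changing variables in (1) gives
$$\widehat\varphi(f+a)=\widehat\varphi(f)+a\varphi(J),\qquad \widehat\varphi(bf)=b\,\widehat\varphi(f)\qquad(a\in\mathbb R,\ b\ge0),\tag{2}$$
and likewise for $\mu$ and $\nu$. The functionals $\widehat\mu$ and $\widehat\nu$ are increasing, and $g-\|f-g\|\le f\le g+\|f-g\|$. Hence
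$$|\widehat\varphi(f)-\widehat\varphi(g)|\le\bigl(\mu(J)+\nu(J)\bigr)\|f-g\|.\tag{3}$$

**Step 2: integrate the submodular inequality.** We have
$$\widehat\varphi(f\vee g)+\widehat\varphi(f\wedge g)\le\widehat\varphi(f)+\widehat\varphi(g),\tag{4}$$
because for almost every $t$,
$$\varphi\{f\vee g\ge t\}+\varphi\{f\wedge g\ge t\}\le\varphi\{f\ge t\}+\varphi\{g\ge t\}.\tag{5}$$
On a $\sigma$-algebra, (5) is just submodularity for the sets $\{f\ge t\}$ and $\{g\ge t\}$.

On an algebra, choose $A_n\in\mathcal B$ with $\{f\ge t\}\subseteq A_n\subseteq\{f\ge t-1/n\}$, and choose $B_n$ likewise for $g$. Then $A_n\cup B_n$ and $A_n\cap B_n$ satisfy the same inclusions for $f\vee g$ and $f\wedge g$. For all but countably many $t$, the monotone functions $s\mapsto\mu\{h\ge s\}$ and $s\mapsto\nu\{h\ge s\}$ are continuous at $t$ for each $h\in\{f,g,f\vee g,f\wedge g\}$. For such $t$, the submodular inequality for $A_n,B_n$ converges term by term to (5).

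**Step 3: fold.** Put $c=\|f-g\|/4$ and
$$f_1=(f\vee g)-c,\qquad g_1=(f\wedge g)+c.$$
Then $f_1+g_1=f+g$. Also $f_1-g_1=|f-g|-\frac12\|f-g\|$, so
$$\|f_1-g_1\|\le\tfrac12\|f-g\|.$$
By (2) and (4),
$$\widehat\varphi(f_1)+\widehat\varphi(g_1)\le\widehat\varphi(f)+\widehat\varphi(g).\tag{6}$$
Repeating the operation gives pairs $(f_n,g_n)$ whose sum is $f+g$ and whose difference tends uniformly to $0$. So both sequences converge uniformly to $(f+g)/2$. By (2), (3) and (6),
$$\widehat\varphi(f+g)=2\widehat\varphi\Bigl(\frac{f+g}2\Bigr)=\lim_{n\to\infty}\bigl(\widehat\varphi(f_n)+\widehat\varphi(g_n)\bigr)\le\widehat\varphi(f)+\widehat\varphi(g).\tag{7}$$

Now let $f,g$ be comonotonic. Then one of $\{f\ge t\}$ and $\{g\ge t\}$ contains the other, so (5), and hence (6), is an equality. The pair $f_1,g_1$ is again comonotonic: any two points can be named so that $f(x)\ge f(y)$ and $g(x)\ge g(y)$, and these inequalities pass to the maximum and the minimum. So equality holds at every step, and therefore in (7). ∎

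**Remark.** Let $E$ be any norm-continuous real functional on $\mathsf{Bd}$ or $L^\infty$ that satisfies (4) and $E(f+a)=E(f)+\kappa a$ for a fixed $\kappa$ and all real $a$. Step 3 gives $2E(\frac{f+g}2)\le E(f)+E(g)$, so $E$ is convex by continuity. In particular, this proves directly that every submodular monetary risk measure is convex [17, Theorem 1].

## 3. The lopsided Fubini theorem

In [11, §7.2] and [12, §4], this theorem is proved with a reference measure and the law of large numbers. Neither is needed.

**Theorem 2.** *Let $\varphi$ be as in Theorem 1, with $\mathcal B$ a $\sigma$-algebra. Assume that for $A_n\in\mathcal B$,*
$$\mathbf 1_{A_n}\to0\text{ pointwise}\quad\Longrightarrow\quad\varphi(A_n)\to0\ \text{ and }\ \varphi(J\setminus A_n)\to\varphi(J).\tag{8}$$
*Let $(I,\mathcal A,\lambda)$ be a probability space, and let $F:J\times I\to\mathbb R$ be bounded and $\mathcal B\otimes\mathcal A$-measurable. Put $F_y=F(\cdot,y)$ and $g(x)=\int_I F(x,y)\,d\lambda(y)$. Then $y\mapsto\widehat\varphi(F_y)$ is bounded and measurable, and*
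$$\widehat\varphi(g)\le\int_I\widehat\varphi(F_y)\,d\lambda(y).$$

In [11], $\varphi$ is increasing and $\varphi(A)\to0$ as $\pi(A)\to0$, for some probability measure $\pi$. This implies (8), because $\pi(A_n)\to0$ and $0\le\varphi(J)-\varphi(J\setminus A_n)\le\varphi(A_n)$. The hypothesis of [12], uniform continuity of $\varphi$ in the pseudometric $\pi(A\triangle B)$, also implies (8).

*Proof.* If $h_n\to0$ pointwise and $\|h_n\|\le M$, then (8) and dominated convergence give
$$\widehat\varphi(h_n)=-M\varphi(J)+\int_{-M}^M\varphi\{h_n\ge t\}\,dt\longrightarrow0.$$
By Theorem 1,
$$-\widehat\varphi(f-f_n)\le\widehat\varphi(f_n)-\widehat\varphi(f)\le\widehat\varphi(f_n-f).$$
So $\widehat\varphi$ is continuous under bounded pointwise convergence of sequences. By (3) and dominated convergence, the class of functions $F$ satisfying the conclusion is therefore closed under such convergence.

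This class contains every $F(x,y)=\sum_{i=1}^k u_i(x)\mathbf 1_{E_i}(y)$, where $u_i\in\mathsf{Bd}$ and $E_1,\dots,E_k$ is a measurable partition of $I$. Indeed, the inequality then reads
$$\widehat\varphi\Bigl(\sum_i\lambda(E_i)u_i\Bigr)\le\sum_i\lambda(E_i)\widehat\varphi(u_i),$$
which follows from Theorem 1 and (2). Thus the class contains all linear combinations of indicators of measurable rectangles. By the monotone class theorem, their closure under bounded pointwise sequential limits consists of all bounded $\mathcal B\otimes\mathcal A$-measurable functions. ∎

## 4. The intersection theorems

A *charge* is a bounded, finitely additive, real-valued setfunction. The weighted and unweighted intersection theorems of [11, §5.4] follow from Theorem 1 by one application of the Hahn–Banach theorem. We use it in this form: if $p$ is a real-valued sublinear functional on a real vector space and $w$ is a vector, then some linear functional $\Lambda\le p$ satisfies $\Lambda(w)=p(w)$.

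**Theorem 3.** *Let $\varphi,\psi$ be bounded submodular setfunctions on a set-algebra $(J,\mathcal B)$, vanishing at $\emptyset$. Let $P$ be the set of charges $\alpha$ with $\alpha\le\varphi$ and $\alpha\le\psi$. For every nonnegative $w\in\mathsf{Bd}$,*
$$\max_{\alpha\in P}\int w\,d\alpha=\inf_{h\in\mathsf{Bd},\ 0\le h\le w}\bigl(\widehat\varphi(h)+\widehat\psi(w-h)\bigr).\tag{9}$$
*For every $X\in\mathcal B$,*
$$\max_{\alpha\in P}\alpha(X)=\inf_{Y\in\mathcal B,\ Y\subseteq X}\bigl(\varphi(Y)+\psi(X\setminus Y)\bigr).\tag{10}$$
*If $\varphi$ and $\psi$ are increasing, both maxima are attained by nonnegative charges.*

The displayed formulas in [11] also require $\alpha(J)=\varphi(J)$ and $\alpha(J)=\psi(J)$, which is impossible when $\varphi(J)\ne\psi(J)$. We use the formulation with minorizing charges, which is given there immediately after the unweighted statement.

*Proof.* Write $q(w)$ for the right side of (9). If $\alpha\in P$ and $h\ge0$, then $\int h\,d\alpha\le\widehat\varphi(h)$. This follows from (1) for stepfunctions, and by continuity in general. The same holds for $\psi$, so $\int w\,d\alpha\le q(w)$.

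Let $K$ be the sum of the Lipschitz constants given by (3) for $\widehat\varphi$ and $\widehat\psi$. For $f\in\mathsf{Bd}$ define
$$p(f)=\inf\bigl\{\widehat\varphi(u)+\widehat\psi(v)+K\|f-u-v\|:\ u,v\in\mathsf{Bd},\ u,v\ge0\bigr\}.$$
We claim that $p(w)=q(w)$ for all $w\ge0$. Clearly $p(w)\le q(w)$. Conversely, given $u,v\ge0$, put $h=u\wedge w$ and $\delta=\|w-u-v\|$. Then
$$|u-h|=(u-w)^+\le\delta,\qquad |v-(w-h)|=|v^+-(w-u)^+|\le\delta.$$
Hence $\widehat\varphi(h)+\widehat\psi(w-h)\le\widehat\varphi(u)+\widehat\psi(v)+K\delta$, proving the claim.

In particular $p(0)=0$, so the triangle inequality gives $|p(f)|\le K\|f\|$. By Theorem 1 and (2), $p$ is sublinear. Choose a linear $\Lambda\le p$ with $\Lambda(w)=p(w)$. It is bounded, so it is integration against the charge $\alpha(A)=\Lambda(\mathbf 1_A)$. Since
$$\alpha(A)\le p(\mathbf 1_A)\le\min\{\varphi(A),\psi(A)\},$$
we have $\alpha\in P$. This proves (9).

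If $\varphi$ and $\psi$ are increasing, the positive part $\alpha^+(A)=\sup\{\alpha(U):U\in\mathcal B,\ U\subseteq A\}$ is a nonnegative charge in $P$. It dominates $\alpha$, so it also attains the maximum.

Finally, let $m$ be the right side of (10). Taking $h=\mathbf 1_Y$ shows that $q(\mathbf 1_X)\le m$. For a stepfunction $h$ with $0\le h\le\mathbf 1_X$, formula (1) gives
$$\widehat\varphi(h)+\widehat\psi(\mathbf 1_X-h)=\int_0^1\bigl(\varphi\{h\ge t\}+\psi(X\setminus\{h\ge t\})\bigr)\,dt\ge m.$$
Such stepfunctions are dense in $\{h\in\mathsf{Bd}:0\le h\le\mathbf 1_X\}$. So $q(\mathbf 1_X)=m$, and (10) follows from (9). ∎
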